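\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\problem}[3]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}\textsc{#1}\\
  \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Xrej}{\X_{\mathrm{rej}}}
\newcommand{\Xint}{\X_{\mathrm{int}}}

\title{A Short Proof of the ETH-Tight FPT Algorithm\\
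for Rejection-Proof Set Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Rejection-Proof $d$-Set Packing}, the elements of a set system are
owned by agents. The task is to cover at least $k$ elements by disjoint sets of
size at most $d$, such that no agent can do better for itself by dropping some
sets and adding sets that it owns entirely. For constant $d$, Jansen, Lamme, and
Verhaegh gave a kernel with $\Oh(k^{d^2+d})$ sets and an algorithm with running
time $2^{\Oh(k\log k)}+(n+m)^{\Oh(1)}$ on $n$ elements and $m$ sets, and proved
this time optimal under the ETH. We give a short proof of these results. Their
two reduction rules, with the accompanying case analyses, are replaced by one
exchange lemma that is applied twice. The resulting kernel has
$\Oh(k^{d^2-d+1})$ sets. It remains correct under any limit on the number of sets
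that an agent may drop, and for kidney exchange it is an induced subgraph of the
input. We also shorten the proof of the lower bound.
\end{abstract}

\section{Introduction}

This paper aims at a simple explanation of why multi-agent kidney exchange with
rejections is fixed-parameter tractable. We recall the setting first and then
compare our proof with the existing one.

A kidney exchange program is modeled by a directed graph. Each vertex is a
patient together with a willing donor, and an edge $(a,b)$ says that the donor of
$a$ can donate to the patient of $b$. Transplants are carried out along
vertex-disjoint \emph{$d$-cycles}, meaning cycles with at most $d$ vertices.
Deciding whether such cycles can cover $k$ vertices is NP-complete for
$d\ge3$~\cite{ABS07}. On the other hand, it admits single-exponential algorithms
in $k$; see Tian and Xiao~\cite{TX26} for one based on representative families.

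\paragraph{Multiple agents}
When several programs, called \emph{agents}, merge their pools, each still cares
mainly about its own patients. In the model of Blom, Smeulders, and
Spieksma~\cite{BSS24}, an agent \emph{rejects} a packing of cycles if it can get
more of its own vertices covered by dropping some cycles and adding $d$-cycles
that use its own vertices only. This leads to the following problem.

\problem{Rejection-Proof Kidney Exchange with $d$-cycles (RPKE-$d$)}
{A directed graph, an owning agent for each vertex, and an integer $k$.}
{Decide whether at least $k$ vertices can be covered by a packing of
vertex-disjoint $d$-cycles that no agent rejects.}

The problem is $\Sigma_2^P$-complete for $d\ge3$~\cite{BSS24}. Jansen, Lamme, and
Verhaegh~\cite{JLV25} studied it with parameter $k$. They also introduced a
generalization RP-$d$-SP to set systems, and the variants $c$-RPKE-$d$ and
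$c$-RP-$d$-SP in which an agent may drop at most $c$ cycles or sets. Their main
result is that, for constant $d$, RP-$d$-SP has a kernel with $\Oh(k^{d^2+d})$
sets and can be solved in time $2^{\Oh(k\log k)}$ plus a polynomial. They match
this with a $2^{o(n\log n)}$ lower bound under the Exponential Time Hypothesis
(ETH), which holds for $d=3$, two agents, and every $c\ge2$.

\paragraph{Our contribution}
We reprove the kernel, the algorithm, and the lower bound. The main
simplification is in the kernel. The proof in~\cite{JLV25} deletes sets from
sunflowers one at a time and shows that each deletion preserves the answer. A set
owned by one agent can be both part of a solution and part of a rejection, and a
deletion must respect both roles at once. That proof therefore has two reduction
rules, a two-directional safety proof with a case distinction for each, and a
further lemma showing that one of the rules applies.

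We separate the two roles. First we fix a small family $\S_1$ that contains a
reason for rejecting \emph{every} packing that is rejected at all. From then on,
the agents' verdict on a packing depends only on how it meets the few elements of
$\S_1$ and on some counts. So we can select a second small family $\S_2$ in which
every packing has a copy that receives the same verdict. Both families come from
the same exchange lemma, and no case distinction is needed.

The shorter proof also gives more. The number of sets drops to
$\Oh(k^{d^2-d+1})$, so from $\Oh(k^{12})$ to $\Oh(k^7)$ when $d=3$. Moreover, the
kernel and the algorithm work for every $c$, whereas~\cite{JLV25} notes that its
safety proof does not carry over to bounded $c$.

Several ingredients are borrowed. From~\cite{JLV25} we take the initial step that
finds a small hitting set (Lemma~\ref{lem:large}), the plan of bounding the
agents' own sets first, the idea of comparing sets by their number of elements
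per agent, and the final exhaustive search. Lemma~\ref{lem:witness} is implicit
in their analysis of that search. Our lower bound uses their reduction,
specialized to two graphs of equal order. This removes their filler gadget and
allows a much shorter verification. Representative families go back to
Monien~\cite{Monien85} (see also~\cite{FLPS16}), and swapping the sets of a
packing one by one is standard in kernels for set packing~\cite{FKN08,DM12}. The
only external theorem that our proofs use is the lower bound for
\textsc{Subgraph Isomorphism}~\cite{CFG17}, on which~\cite{JLV25} relies as well.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:kernel} contains the
kernel and the algorithm, Section~\ref{sec:lower} contains the lower bound, and
Section~\ref{sec:conclusion} concludes. One supplementary statement, marked
$(\bigstar)$, is proved in the appendix.

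\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge1$ is a constant on which hidden factors may depend. A set
system $(U,\S)$ has $n=|U|$ elements and $m=|\S|$ sets. We assume that its sets
are nonempty, since the empty set affects nothing. A \emph{packing} is a family
$\X\subseteq\S$ of pairwise disjoint sets, and it \emph{covers} the elements of
its union $\bigcup\X$. A \emph{hitting set} is a set $H\subseteq U$ that meets
every set of $\S$. Note that a packing has at most $|H|$ sets.

The following fact on representative families is well known. Its proof is the
induction of Erd\H{o}s and Rado~\cite{ER60}.

\begin{lemma}\label{lem:rep}
Let $r\ge0$ be a constant. Given a family $\F$ of sets of size $r$ and an integer
$q\ge0$, one can compute in polynomial time a subfamily $\F'$ with
$|\F'|\le r!\,(q+1)^r$ such that every set $B$ of size at most $q$ that is
disjoint from some member of $\F$ is disjoint from some member of $\F'$.
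\end{lemma}
\begin{proof}
For $r=0$ take $\F'=\F$. For $r\ge1$, greedily pick pairwise disjoint members of
$\F$. If we reach $q+1$ of them, these form $\F'$, as $B$ cannot meet them all.
Otherwise their union $Z$ has at most $rq$ elements and meets every member of
$\F$. For each $z\in Z$, recurse on $\{F\setminus\{z\} : z\in F\in\F\}$, add $z$
back to the returned sets, and put these into $\F'$. Then
$|\F'|\le rq\cdot(r-1)!\,(q+1)^{r-1}\le r!\,(q+1)^r$. If $B$ is disjoint from
$F\in\F$, then the branch of any $z\in F\cap Z$ supplies a set disjoint from $B$.
\end{proof}

\paragraph{Rejection-proof set packing}
Let $U$ be partitioned into $U_1,\dots,U_p$. Agent $i$ \emph{owns} the elements
of $U_i$, and a set of $\S$ is \emph{$i$-internal} if it is contained in $U_i$.
Let $c\in\{0,1,2,\dots\}\cup\{\infty\}$.

\begin{definition}[\cite{BSS24,JLV25}]\label{def:reject}
Agent $i$ \emph{$c$-rejects} a packing $\X$ if, for some $\Xrej\subseteq\X$ with
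$|\Xrej|\le c$ and some family $\Xint$ of $i$-internal sets, the family
$(\X\setminus\Xrej)\cup\Xint$ is a packing and covers more elements of $U_i$ than
$\X$. We call this family an \emph{alternative packing}. If no agent $c$-rejects
$\X$, then $\X$ is \emph{$c$-rejection-proof}.
\end{definition}

\problem{$c$-Rejection-Proof $d$-Set Packing ($c$-RP-$d$-SP)}
{A set system $(U,\S)$ with sets of size at most $d$, a partition
$U_1,\dots,U_p$ of $U$, and an integer $k$.}
{Decide whether there is a \emph{solution}, that is, a $c$-rejection-proof
packing that covers at least $k$ elements.}

The problem $c$-RPKE-$d$ is the special case in which $\S$ consists of the vertex
sets of the $d$-cycles of a directed graph; these can be listed in polynomial
time. For $c=\infty$ we obtain RP-$d$-SP and RPKE-$d$. Below, $c$ is fixed and we
omit it from the terms of Definition~\ref{def:reject}.

\paragraph{Exponential Time Hypothesis}
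The ETH~\cite{IP01} asserts that, for some $\delta>0$, \textsc{3-Sat} on $n$
variables has no $\Oh(2^{\delta n})$ time algorithm. We use it only through the
following result.

\begin{lemma}[{\cite[Theorem 3]{CFG17}}]\label{lem:si}
Under the ETH, one cannot decide in time $2^{o(N\log N)}$ whether an undirected
graph $P$ is isomorphic to a subgraph of an undirected graph $G$, where both
graphs have $N$ vertices.
\end{lemma}

As observed in~\cite{CFG17}, equal orders can be assumed: pad $P$ with isolated
vertices.

\section{A kernel and FPT algorithm from one exchange lemma}\label{sec:kernel}

We begin by expressing rejection as an inequality. For packings $\X$ and $\Y$,
let $\X(\Y)$ be the family of sets in $\X$ that meet $\bigcup\Y$. A packing $\Y$
of $i$-internal sets, for some agent $i$, is a \emph{witness against} $\X$ if
\begin{equation}\label{eq:witness}
  |\X(\Y)|\le c
  \qquad\text{and}\qquad
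  \sum_{X\in\X(\Y)}|X\cap U_i| \;<\; \Bigl|\bigcup\Y\Bigr|.
\end{equation}

\begin{lemma}\label{lem:witness}
A packing $\X$ is rejected if and only if there is a witness against it.
\end{lemma}
\begin{proof}
Given a witness $\Y$, take $\Xrej=\X(\Y)$ and $\Xint=\Y$. Conversely, let agent
$i$ reject using $\Xrej$ and $\Xint$, and let $\Y$ consist of the sets of the
alternative packing that are not in $\X\setminus\Xrej$. Then $\Y$ is a packing of
$i$-internal sets that covers more of $U_i$ than $\Xrej$ does, and
$\X(\Y)\subseteq\Xrej$. Hence \eqref{eq:witness} holds.
\end{proof}

\begin{lemma}\label{lem:large}
If $\S$ contains $k$ pairwise disjoint sets, then there is a solution.
\end{lemma}
\begin{proof}
Let each agent choose a packing of its internal sets that covers as many elements
as possible. The union of these packings is rejection-proof, because an
alternative packing of agent $i$ again covers $U_i$ by $i$-internal sets only.
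Extend the union to an inclusion-maximal packing $\X$. Adding sets does not
decrease the left-hand sides in \eqref{eq:witness}, so $\X$ is rejection-proof
too. By maximality, $\X$ covers an element of each of the $k$ disjoint sets.
\end{proof}

For $W\subseteq U$, call two sets $S,S'\in\S$ \emph{$W$-equivalent} if
\[
  S\cap W=S'\cap W,\qquad |S|=|S'|,\qquad
  |S\cap U_i|=|S'\cap U_i|\ \text{ whenever } S\cap W\cap U_i\ne\emptyset.
\]
A \emph{$W$-copy} of a packing is a packing obtained from it by replacing each
set with a $W$-equivalent one. A copy covers as many elements as the original.
The next lemma finds copies of all packings in one small family, and it keeps the
newly used elements away from any second packing.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Given a hitting set $H$ and a set $W$ with $H\subseteq W\subseteq U$, one can
compute in polynomial time a family $\S_W\subseteq\S$ of
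$\Oh(|H|\cdot|W|^{d-1})$ sets with the following property. For all packings $\X$
and $\Y$, there is a $W$-copy $\Y'\subseteq\S_W$ of $\Y$ such that
$\bigcup\Y'\cap\bigcup\X\subseteq\bigcup\Y$.
\end{lemma}
\begin{proof}
Let $q=2d|H|$, so that any two packings together cover at most $q$ elements.
Within a $W$-equivalence class, the remainders $S\setminus W$ all have the same
size. Apply Lemma~\ref{lem:rep} to the remainders of each class, and let $\S_W$
contain the sets whose remainders are kept.

Every intersection $S\cap W$ contains an element of $H$, so at most
$|H|\cdot|W|^{j-1}$ such intersections have size $j$. Each of them belongs to at
most $d^{d+1}$ classes, and each of these classes contributes
$\Oh(q^{d-j})=\Oh(|W|^{d-j})$ sets. Summing over $1\le j\le d$ gives the size
bound.

We replace the sets of $\Y$ one at a time. To replace $S$, let $B$ consist of the
elements outside $S$ that are covered by $\X$ or by the current packing. Then
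$|B|\le q$, so some $S'\in\S_W$ in the class of $S$ has $S'\setminus W$ disjoint
from $B$. Since $S'\cap W\subseteq S$, the whole set $S'$ is disjoint from $B$.
Hence replacing $S$ by $S'$ yields a packing and covers no new element of
$\bigcup\X$.
\end{proof}

\begin{theorem}\label{thm:kernel}
For every constant $d$ and every $c\le\infty$, there is a polynomial-time
algorithm that, given a $c$-RP-$d$-SP instance, either correctly answers YES or
outputs an equivalent instance with the same $k$, with $\Oh(k^{d^2-d+1})$ sets
and elements, and with a hitting set of size at most $dk$.
\end{theorem}
\begin{proof}
Greedily compute an inclusion-maximal packing. If it has at least $k$ sets,
answer YES by Lemma~\ref{lem:large}. Otherwise its union $H$ is a hitting set
with $|H|\le dk$. Apply the exchange lemma twice to obtain
\[
  \S_1=\S_H,\qquad W=H\cup\bigcup\S_1,\qquad \S_2=\S_W .
\]
Then $|\S_1|$ and $|W|$ are $\Oh(k^d)$, and $|\S_2|=\Oh(k^{1+d(d-1)})$. Output
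$\S'=\S_1\cup\S_2$, discarding unused elements and agents. Two claims show that
the output is equivalent to the input.

\begin{claim}\label{clm:one}
If there is a witness against a packing $\X\subseteq\S$, then there is one in
$\S_1$.
\end{claim}
\begin{claimproof}
Let $\Y$ be a witness of agent $i$, and let $\Y'\subseteq\S_1$ be the $H$-copy
that the exchange lemma gives for $\X$ and $\Y$. Each $S\in\Y$ meets $H\cap U_i$,
so its replacement $S'$ satisfies $|S'\cap U_i|=|S\cap U_i|=|S|=|S'|$ and is
$i$-internal. Moreover, $|\bigcup\Y'|=|\bigcup\Y|$ and $\X(\Y')\subseteq\X(\Y)$.
So $\Y'$ satisfies \eqref{eq:witness}.
\end{claimproof}

\begin{claim}\label{clm:two}
A packing $\X$ and any $W$-copy $\X'$ of it have the same witnesses in $\S_1$.
\end{claim}
\begin{claimproof}
Let $\Y\subseteq\S_1$ be a packing of $i$-internal sets, so that
$\bigcup\Y\subseteq W\cap U_i$. A set $X\in\X$ meets $\bigcup\Y$ exactly when its
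replacement $X'$ does, and in that case $|X\cap U_i|=|X'\cap U_i|$. So all
quantities in \eqref{eq:witness} are the same for $\X$ and $\X'$.
\end{claimproof}

As $\S_1\subseteq\S'\subseteq\S$, Lemma~\ref{lem:witness} and Claim~\ref{clm:one}
show that, in either instance, a packing is rejection-proof exactly when $\S_1$
contains no witness against it. Thus every solution in $\S'$ is a solution in
$\S$. Conversely, a solution in $\S$ has a $W$-copy in $\S_2\subseteq\S'$ by the
exchange lemma, and this copy is a solution in $\S'$ by Claim~\ref{clm:two}.
\end{proof}

We add two remarks. First, the kernel of~\cite{JLV25} is stated with an explicit
bound $g_d(k)=\Theta(k^{d^2+d})$. Our bound is below it for all but finitely many
$k$, and for those the output has constant size and can be solved outright.
Second, the proof applies to every family $\S'$ with
$\S_1\cup\S_2\subseteq\S'\subseteq\S$ (compare Kratsch~\cite{Kratsch12}). So for
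$c$-RPKE-$d$ we may output the subgraph induced by $\bigcup(\S_1\cup\S_2)$, which
is a kernel for the graph problem itself.

\begin{theorem}\label{thm:fpt}
For every constant $d$ and every $c\le\infty$, the problem $c$-RP-$d$-SP can be
solved in time $2^{\Oh(k\log k)}+(n+m)^{\Oh(1)}$. In particular, this holds for
RP-$d$-SP and RPKE-$d$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:kernel}. Unless it answers YES, we are left with
$k^{\Oh(1)}$ sets, and every packing has at most $dk$ of them. So all packings
can be listed in time $2^{\Oh(k\log k)}$. For each packing $\X$ that covers at
least $k$ elements, test whether any packing $\Y$ is a witness against it. By
Lemma~\ref{lem:witness}, the answer is YES exactly when some such $\X$ has no
witness.
\end{proof}

\section{The matching ETH lower bound}\label{sec:lower}

The following theorem shows that, under the ETH, the exponent in
Theorem~\ref{thm:fpt} cannot be lowered to $o(k\log k)$ for any $d\ge3$ and
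$c\ge2$. Indeed, every instance of $c$-RPKE-$3$ is an instance of $c$-RP-$d$-SP
with $m\le n^3$, and we may assume $k\le n$.

\begin{theorem}\label{thm:lower}
Let $2\le c\le\infty$. Under the ETH, $c$-RPKE-$3$ with two agents cannot be
solved in time $2^{o(n\log n)}$ on $n$-vertex graphs.
\end{theorem}
\begin{proof}
Let $P$ and $G$ be undirected graphs on disjoint sets of $N$ vertices each, and
fix a linear order $\prec$ on $V(G)$. We build a directed graph on $3N+1$
vertices and set $k=3N$. Agent~1 owns $V(P)\cup V(G)$ and a new vertex $z$.
Agent~2 owns a new vertex $u'$ for each $u\in V(P)$. The edges are
\begin{itemize}
  \item $(u,u')$, $(u',x)$, and $(x,u)$ for all $u\in V(P)$ and $x\in V(G)$;
  \item $(u,v)$ and $(v,u)$ for every edge $uv$ of $P$;
  \item $(z,x)$ and $(x,z)$ for all $x\in V(G)$, and $(x,y)$ for all $x\prec y$
        that are non-adjacent in $G$.
\end{itemize}
A $3$-cycle through $u'$ has the form $\langle u,u',x\rangle$ with $x\in V(G)$.
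All other $3$-cycles are $1$-internal. An internal cycle cannot leave $V(P)$, and
the edges within $V(G)$ follow $\prec$. Hence an internal $3$-cycle either lies
in $V(P)$, or is $\langle z,x\rangle$ with $x\in V(G)$, or is
$\langle z,x,y\rangle$ for a non-edge $xy$ of $G$. For a bijection
$\varphi\colon V(P)\to V(G)$, let
$\C_\varphi=\{\langle u,u',\varphi(u)\rangle : u\in V(P)\}$. This packing covers
every vertex except $z$.

\begin{claim}\label{clm:shape}
Every packing that covers at least $k$ vertices equals some $\C_\varphi$.
\end{claim}
\begin{claimproof}
At most one vertex is uncovered. Suppose it is some $u'$. Then every other $v'$
is covered, and its cycle contains $v$. This leaves no cycle for $u$, a
contradiction. So all $u'$ are covered. Their cycles form some $\C_\varphi$, and
only $z$ remains.
\end{claimproof}

\begin{claim}\label{clm:edge}
The packing $\C_\varphi$ is rejected if and only if $\varphi$ maps some edge of
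$P$ to a non-edge of $G$.
\end{claim}
\begin{claimproof}
Suppose an edge $uv$ is mapped to a non-edge, say with
$\varphi(u)\prec\varphi(v)$. Agent~1 drops the two cycles through $u$ and $v$,
adds $\langle u,v\rangle$ and $\langle z,\varphi(u),\varphi(v)\rangle$, and
gains $z$.

Conversely, only agent~1 can reject, and its alternative packing must cover all
of its vertices. Let $R$ be the set of vertices of $G$ on the new cycle through
$z$, so $1\le|R|\le2$. Every internal cycle that meets $V(G)$ contains $z$, so
all vertices of $V(G)\setminus R$ keep their cycles from $\C_\varphi$. The
remaining vertices of $P$ are $\varphi^{-1}(R)$, and they must be covered by
cycles inside $\varphi^{-1}(R)$. Hence $|R|=2$ and $\varphi^{-1}(R)$ is an edge
of $P$, while $R$ is a non-edge of $G$.
\end{claimproof}

By the two claims, there is a solution exactly when $P$ is isomorphic to a
subgraph of $G$. The construction takes polynomial time and $n=3N+1$, so
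Lemma~\ref{lem:si} completes the proof.
\end{proof}

The bound extends to the graph problem with longer cycles. This is stated
in~\cite{JLV25} without proof and is not needed for the results above.

\begin{corollary}[$\bigstar$]\label{cor:long}
Theorem~\ref{thm:lower} holds for $c$-RPKE-$d$ for every constant $d\ge3$.
\end{corollary}

\section{Conclusion and discussion}\label{sec:conclusion}

A solution to a rejection-proof packing problem is a packing against which no
other packing is a witness. Our kernel spends one application of the exchange
lemma on each of these two quantifiers, starting with the inner one. The second
application works over a set $W$ of size $\Oh(k^d)$, which makes the exponent of
the kernel quadratic in $d$. For ordinary set packing the optimal exponent is
$d$, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$~\cite{DM12}. We leave open
whether rejections force a quadratic exponent.

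\appendix
\section{Deferred proof from Section~\ref{sec:lower}}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Let $d\ge4$. In the construction for Theorem~\ref{thm:lower}, replace each $u'$
by a directed path on $d-2$ vertices of agent~2. It is entered from $u$ at its
first vertex and left towards $V(G)$ at its last vertex. A $d$-cycle that meets
this path consists of $u$, the whole path, and one vertex of $G$, so the packings
$\C_\varphi$ are defined as before. Let $k$ be the final number of vertices minus
one. Each path has at least two vertices, so a packing that covers $k$ vertices
covers all paths and thus contains some $\C_\varphi$.

If $c=2$, we change nothing else, and Claim~\ref{clm:shape} holds. The proof of
Claim~\ref{clm:edge} used the length bound only to obtain $|R|\le2$. This now
follows because the vertices of $R$ lie on distinct dropped cycles.

If $c\ge3$, we also replace $z$ by a directed path $z_1,\dots,z_{d-2}$ of
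agent~1, entered from $V(G)$ at $z_1$ and left towards $V(G)$ at $z_{d-2}$. We
add a vertex $w$ of agent~2 with edges $(z_{d-2},w)$ and $(w,z_2)$. The only
cycle through $w$ is $C^*=\langle z_2,\dots,z_{d-2},w\rangle$. Every cycle
through $z_1$ meets $V(G)$, so a packing that covers $k$ vertices misses $z_1$
and equals some $\C_\varphi\cup\{C^*\}$. An internal $d$-cycle that meets $V(G)$
consists of the whole path $z_1,\dots,z_{d-2}$ and either one vertex or a
non-edge of $G$. So the proof of Claim~\ref{clm:edge} applies with $z_1$ in place
of $z$, where agent~1 now drops $C^*$ as a third cycle.

In both cases the graph has $\Oh(N)$ vertices, and Lemma~\ref{lem:si} applies.
\end{proof}

\end{document}
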